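\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{teo}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[subsection]{Definition}
\numberwithin{equation}{subsection}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ow}{\mathcal{O}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}

\title[Class field theory of relative curves]{The ramified class field theory of relative curves via Tsen's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

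\begin{document}

\begin{abstract}
We give a short proof of Guignard's theorem on geometric class field theory for a curve over an arbitrary base, with arbitrary ramification. Its arithmetic inputs are Krasner's lemma, Tsen's theorem and Hilbert's Theorem 90.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth scheme over a base $S$, Zariski-locally projective over $S$, whose geometric fibers are connected curves. We fix a closed subscheme $Y$ of $X$, finite locally free of degree at least $1$ over $S$, and we set $U = X \setminus Y$. Write $J = \Pic_S(X,Y)$ for the commutative $S$-group scheme whose $T$-points are the isomorphism classes of line bundles on $X_T$ trivialized along $Y_T$, and
$$
\Phi : U \rightarrow J, \qquad x \mapsto (\Ow(x),1),
$$
for the Abel--Jacobi morphism. In this setting, which is that of (\cite{Gu}, 5.1), we give a new proof of the following result of Guignard (\cite{Gu}, Th.~1.1 and Th.~5.3).

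\begin{teo}\label{main} (Th.~\ref{GCFT}) Let $\Lambda$ be a finite ring, and let $\F$ be a locally free \'etale $\Lambda$-module of rank $1$ on $U$ whose ramification is bounded by $Y$ (cf.~\ref{bounded}). Then $\F$ is isomorphic to $\Phi^{-1}\G$ for some multiplicative locally free $\Lambda$-module $\G$ of rank $1$ on $J$ (cf.~\ref{torsors}), and this property determines $\G$ up to isomorphism.
\end{teo}

Guignard assumes that the cardinality of $\Lambda$ is invertible on $S$, and indicates that this can be avoided. The assumption plays no role below.

Over a perfect field, the theorem belongs to the theory of Lang, Rosenlicht and Serre \cite{Se59}, which rests on the Albanese property of generalized Jacobians. Deligne's method instead descends the symmetric powers of $\F$ along the Abel--Jacobi maps of large degree. With wild ramification, the difficulty is to show that they are constant on the fibers, which are affine spaces. Guignard deduces this from the geometric local class field theory of Serre, Contou-Carr\`ere and Suzuki. Takeuchi \cite{Ta}, over a perfect field, computes refined Swan conductors of Witt vectors on blow-ups of symmetric powers. For curves over a field, Campbell and Hayash \cite{CH} derive a version with full level structure from local Cartier self-duality, while Cais--Otabe \cite{CO} and Yamashiro \cite{Ya} treat more general structure groups, building on the Albanese property.

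Our proof uses none of these results, and it needs neither symmetric powers nor the Riemann--Roch theorem. For a finite abelian group $G$, a $G$-torsor on $U$ amounts to an extension $E$ by $G$ of the sheaf $\Div$ of relative divisors on $U$ (\ref{trace}). The kernel of $\Div \rightarrow J$ consists of the divisors of functions $f \equiv 1 \bmod Y$, and it is contracted by the lines $f_t = 1+t(f-1)$. It follows that $E$ comes from $J$ as soon as it is trivial along each such line over an algebraically closed field $k$ (\ref{criterion}). This step deals with the base, with all degrees and with multiplicativity at once.

The main point is that one need not bound the ramification at infinity of the resulting torsor on $\A^1_k$, because one can write down a section. Take $G$ cyclic. Over an algebraic closure of $k(t)$, Tsen's theorem expresses $f_t$ as the norm of a function $g$ on the cover, and the divisor of $g$ gives a point of the geometric generic fiber. The bound on the ramification makes $f_t$ a local norm along $Y$ already over $k(t)$ (\ref{norm}). If $g$ is chosen compatibly with these local solutions, Hilbert's Theorem 90 shows that the point is rational (\ref{reciprocity}).

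Taken one at a time, the ideas are classical. Proposition \ref{trace} is a form of Deligne's trace of a torsor (\cite{SGA4}, XVII.6.3). The passage from divisors to line bundles follows the pattern of (\cite{SGA4}, XVIII.1) and \cite{CH}, and the homotopy $f_t$ is familiar from the work of Suslin and Voevodsky on relative Picard groups \cite{SV}. Proposition \ref{norm} is known (\cite{Se68}, V.6); we prove it by Krasner's method, as in \cite{Yo}. Proposition \ref{reciprocity} is an explicit form, for a cyclic algebra, of Faddeev's residue theorem for the Brauer group of a curve (\cite{GS}, 6.4). Over finite fields, this route to Artin reciprocity goes back to Hasse and Witt. Our contribution is to apply that law over $k(t)$, and to observe that the whole relative theorem then follows formally.

\subsection*{Notation and conventions.} Rings are commutative. Sheaves are taken on the big fppf site of $S$, within a fixed universe, and ``locally'' refers to this topology unless stated otherwise. A geometric point is a morphism from the spectrum of an algebraically closed field $k$. Every covering of $\Spec(k)$ has a section, so sheafification does not change the set of $k$-points. The letter $G$ denotes a finite abelian group, written additively, and $t$ is the coordinate on $\A^1$.

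\section{Preliminaries}

\subsection{\label{torsors}} A $G$-torsor over a scheme $T$ is a finite \'etale $T$-scheme, so the notion is the same for the \'etale and fppf topologies. Two of its sections are equal as soon as they agree at all geometric points. Given an extension of abelian sheaves
$$
0 \rightarrow G \rightarrow E \rightarrow B \rightarrow 0
$$
and $b \in B(T)$, the lifts of $b$ to $E$ are the sections of the $G$-torsor $b^{-1}E = E \times_B T$.

A $G$-torsor $E$ over a commutative $S$-group scheme $B$ is \textbf{multiplicative} if it is equipped with a symmetric and associative isomorphism $p_1^{-1}E \otimes p_2^{-1}E \rightarrow (p_1+p_2)^{-1}E$ over $B \times_S B$. Such an isomorphism is the same as a commutative group law making $E$ an extension of $B$ by $G$ (\cite{MB}, I.2.3.10). Multiplicative torsors are thus classified by $\Ext^1(B,G)$. Locally free $\Lambda$-modules of rank $1$ correspond to $\Lambda^{\times}$-torsors, and such a module is called multiplicative when its torsor is.

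Let $\Z[U]$ be the free abelian sheaf on $U$. The functors $\Hom(\Z[U],-)$ and $H^0(U,-)$ coincide, hence so do their derived functors: pullback along $U \rightarrow \Z[U]$ is an isomorphism
\begin{equation}\label{free}
\Ext^1(\Z[U],G) \xrightarrow{\ \sim\ } H^1(U,G).
\end{equation}

\begin{lem}\label{lift} Let $Q$ be a $G$-torsor over $\A^1_T$ which is trivial on every geometric fiber of $\A^1_T \rightarrow T$. Then any section $e$ of $Q$ over $\{t=0\}$ extends uniquely to a section over $\A^1_T$.
\end{lem}

Uniqueness holds because the fibers are connected. For $\xi \in T$, let $Q_\xi^0$ be the connected component of $Q_\xi$ containing $e(\xi)$. It has a rational point, so it is geometrically connected. For a smooth morphism of finite presentation with a section, such as $Q \rightarrow T$, the union $Q^0$ of these components is open (\cite{EGA}, IV.15.6.5, or \cite{SP}, Tag 055R). By hypothesis, the \'etale morphism $Q^0 \rightarrow \A^1_T$ is bijective on geometric points. It is therefore an isomorphism, and its inverse extends $e$. \qed

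\section{Local norms}

\subsection{\label{upper}} Let $M/L$ be a Galois extension of complete discretely valued fields, with group $I$, whose degree $n$ equals its ramification index. Let $\varpi$ be a uniformizer of $M$, and let $v$ be the valuation of an algebraic closure of $M$ such that $v(\varpi)=1$. We set
$$
i(\tau) = v(\tau\varpi - \varpi) \quad (\tau \in I), \qquad \theta(w) = \sum_{\tau \in I} \min(i(\tau),w) \quad (w \geq 0).
$$
The numbers $i(\tau)$ do not depend on $\varpi$, and $\theta$ is strictly increasing and unbounded since $i(1) = \infty$. Herbrand's function is $w \mapsto \theta(w+1)/n - 1$ (\cite{Se68}, IV.3, Lemme~3), so that the ramification groups in the upper numbering are given by
\begin{equation}\label{herbrand}
I^m = \{ \tau \in I \mid i(\tau) \geq w \}, \quad \text{where } \theta(w) = n(m+1).
\end{equation}

If $M/L$ is an extension $k((\varpi))/k((\pi))$ and $F$ is a field containing $k$, then $F((\varpi))/F((\pi))$ is defined by the same Eisenstein polynomial. It has the same Galois group, the same numbers $i(\tau)$, and hence the same groups $I^m$.

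\begin{prop}\label{norm} Let $m \geq 1$ be an integer such that $I^m$ is trivial. Then every element $f$ of $1+\mathfrak{m}_L^m$ is the norm of a unit of $M$.
\end{prop}

We may assume $f \neq 1$. The minimal polynomial $q(z) = \prod_{\tau}(z - \tau\varpi)$ of $\varpi$ is an Eisenstein polynomial, and so is $q(z) + (f-1)q(0)$. Let $\beta$ be a root of the latter. After replacing $\varpi$ by a conjugate, we may assume that $\delta = v(\beta-\varpi)$ is the largest of the numbers $v(\beta - \tau\varpi)$. The ultrametric inequality then gives $v(\beta-\tau\varpi) \leq \min(i(\tau),\delta)$, whence
$$
n(m+1) \leq v\big((f-1)q(0)\big) = v(q(\beta)) \leq \theta(\delta).
$$
By \eqref{herbrand} and the hypothesis, $i(\tau) < \delta$ for all $\tau \neq 1$. Thus $\beta$ is closer to $\varpi$ than any other conjugate of $\varpi$ is, and Krasner's lemma yields $\varpi \in L(\beta)$. Since $\beta$ has degree $n$, it is a uniformizer of $M = L(\beta)$. Comparing the constant terms of the two polynomials, we find $N_{M/L}(\beta/\varpi) = f$. \qed

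\section{Divisors and the rigidified Picard scheme}

\subsection{\label{divisors}} Let $T$ be an $S$-scheme. We use the following standard facts on the curve $X_T$ (\cite{EGA}, III.7.8, and \cite{KM}, 1.1--1.3).
\begin{itemize}
\item[$(a)$] Every global function on $X_T$ comes from $T$. As $Y_T \rightarrow T$ is faithfully flat, such a function is determined by its restriction to $Y_T$.
\item[$(b)$] A section $s$ of a line bundle which is nonzero on each fiber defines a relative effective Cartier divisor $\dv(s)$. Such divisors are finite locally free over $T$.
\item[$(c)$] A point $x \in X(T)$ defines a relative effective Cartier divisor $[x]$ of degree $1$. If $x$ factors through another such divisor $D$, then $D - [x]$ is one as well.
\end{itemize}

The relative effective Cartier divisors on $X_T$ which do not meet $Y_T$ form a cancellative monoid. Let $\Div$ be the sheaf associated to the presheaf of its group completions. For $k$ algebraically closed, $\Div(k)$ is the free abelian group on $U(k)$. If a section $s$ of a line bundle $\Lc$ generates $\Lc|_{Y_T}$, then $(b)$ applies because $Y$ meets every fiber, and $\dv(s)$ lies in $\Div(T)$. The morphism $\Phi$ factors as
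$$
U \rightarrow \Z[U] \rightarrow \Div \rightarrow J,
$$
where the last arrow sends an effective divisor $D$ to $(\Ow(D),1)$, and hence $\dv(s)$ to $(\Lc,s|_{Y_T})$.

\begin{lem}\label{epi} The homomorphisms $\Z[U] \rightarrow \Div$ and $\Div \rightarrow J$ are epimorphisms of sheaves.
\end{lem}

An effective divisor $D$ of positive degree acquires a point after the covering $D \rightarrow T$. By $(c)$ and induction on the degree, it is locally a sum of points. This proves the first assertion.

Let $(\Lc,\alpha) \in J(T)$ and $\xi \in T$. We may assume that $T$ is affine and that $X_T$ is projective over $T$. The finite set $Y_\xi$ lies in an affine open subset of the form $W = \{s_0 \neq 0\}$, where $s_0$ is a section of an ample line bundle $\M$ (\cite{EGA}, II.4.5.4). Since $Y_T \rightarrow T$ is closed, we can shrink $T$ around $\xi$ so that $Y_T \subset W$. Then $\alpha$ lifts to a section of $\Lc$ over the affine scheme $W$. This section can be written as $s/s_0^n$, with $s$ a global section of $\Lc \otimes \M^{\otimes n}$, and $(\Lc,\alpha)$ is the image of $\dv(s) - n\dv(s_0)$. \qed

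\begin{prop}\label{trace} Pullback to $U$ is an isomorphism $\Ext^1(\Div,G) \rightarrow H^1(U,G)$.
\end{prop}

Let $Z$ be the kernel of $\Z[U] \rightarrow \Div$. Lemma \ref{epi} gives an exact sequence
$$
\Hom(Z,G) \rightarrow \Ext^1(\Div,G) \rightarrow \Ext^1(\Z[U],G) \rightarrow \Ext^1(Z,G).
$$
Sections of $Z$ vanish at all geometric points, so that $\Hom(Z,G)=0$. By \eqref{free}, it remains to show that every extension $E$ of $\Z[U]$ by $G$ splits over $Z$.

Call a lift to $E$ of a section $z \in Z(T)$ \emph{null} if it vanishes at every geometric point of $T$. A null lift is unique if it exists (cf.~\ref{torsors}), and null lifts are stable under sums and pullbacks. If they exist locally, they therefore glue to a splitting.

We may thus assume that $z = \sum n_j x_j$ with $x_j \in U(T)$. Each $x_j$ factors through the divisor $D = \sum [x_j]$, which is finite locally free over $T$. A finite scheme over a strictly henselian local ring is a disjoint union of strictly henselian local schemes. Hence, \'etale locally on $T$, the $G$-torsor of lifts of $D \rightarrow U \rightarrow \Z[U]$ has a section $\epsilon : D \rightarrow E$. Then $\sum n_j \epsilon(x_j)$ lifts $z$. At a geometric point of $T$, the coefficients $n_j$ attached to any one point of the fiber of $D$ add up to zero, so this lift is null. \qed

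\subsection{\label{homotopy}} Let $R$ be the kernel of $\Div \rightarrow J$. Locally on $T$, a section $r \in R(T)$ is a difference of two effective divisors with isomorphic rigidified line bundles. In other words
$$
r = \dv(s_1) - \dv(s_0),
$$
where $s_0,s_1$ are sections of one line bundle $\Lc$ which restrict to the same generator of $\Lc|_{Y_T}$. The section $s_t = (1-t)s_0 + ts_1$ over $X \times_S \A^1_T$ also restricts to this generator, and we set
$$
h_r = \dv(s_t) - \dv(s_0) \in R(\A^1_T).
$$
If $(s_0',s_1')$ is another presentation of $r$, then $s_1s_0'$ and $s_1's_0$ have the same divisor and agree on $Y_T$, so they are equal by \ref{divisors}$(a)$. It follows that $s_ts_0' = s_t's_0$. Thus $h_r$ does not depend on the presentation, and by gluing it is defined for every $r \in R(T)$. Its formation commutes with base change, and we have
$$
h_r(0) = 0, \qquad h_r(1) = r, \qquad h_0 = 0.
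$$

\begin{lem}\label{rigid} Any morphism of sheaves of sets $\mu : R^n \rightarrow G$ with $\mu(0)=0$ is zero.
\end{lem}

For $r_1,\dots,r_n \in R(T)$, the locally constant function $\mu(h_{r_1},\dots,h_{r_n})$ on $\A^1_T$ vanishes for $t=0$. It therefore vanishes for $t=1$. \qed

\begin{prop}\label{criterion} The homomorphism $\Ext^1(J,G) \rightarrow \Ext^1(\Div,G)$ is injective. An extension $E$ lies in its image provided that, for every geometric point $\Spec(k) \rightarrow S$ and every $r \in R(k)$, the $G$-torsor $h_r^{-1}E$ over $\A^1_k$ is trivial.
\end{prop}

Lemma \ref{epi} gives an exact sequence
$$
\Hom(R,G) \rightarrow \Ext^1(J,G) \rightarrow \Ext^1(\Div,G) \rightarrow \Ext^1(R,G),
$$
whose first term vanishes by Lemma \ref{rigid}. We must show that an extension $E$ as in the statement splits over $R$. For $r \in R(T)$, Lemma \ref{lift} applied to $h_r^{-1}E$ provides a unique lift $\tilde h_r \in E(\A^1_T)$ of $h_r$ such that $\tilde h_r(0)=0$. Then $\lambda(r) = \tilde h_r(1)$ lifts $r$. By uniqueness, $\lambda : R \rightarrow E$ is a morphism of sheaves of sets and $\lambda(0)=0$. The morphism $(r,r') \mapsto \lambda(r+r') - \lambda(r) - \lambda(r')$ takes its values in $G$, so it vanishes by Lemma \ref{rigid}. Thus $\lambda$ is a splitting. \qed

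\section{Geometric global class field theory}

\begin{defi}[\cite{Gu}, 3.9 and 5.2]\label{bounded} A $G$-torsor $P$ over $U$ has \textbf{ramification bounded by $Y$} if the following holds for every geometric point $\Spec(k) \rightarrow S$ and every $y \in Y(k)$. Let $m_y$ be the multiplicity of $Y_k$ at $y$, and let $L$ be the completion of $k(X_k)$ at $y$. Then the homomorphism $\mathrm{Gal}(L^{\mathrm{sep}}/L) \rightarrow G$ defined by $P$ kills the ramification group of upper index $m_y$.
\end{defi}

\begin{teo}\label{GCFT} For any finite abelian group $G$, the homomorphism
$$
\Phi^{-1} : \Ext^1(J,G) \rightarrow H^1(U,G)
$$
is injective, and its image contains every torsor with ramification bounded by $Y$.
\end{teo}

By \ref{torsors}, Theorem \ref{main} is the case $G = \Lambda^{\times}$. We first prove a reciprocity law over a field, and we deduce Theorem \ref{GCFT} from it in \ref{end}.

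\begin{prop}\label{reciprocity} Assume that $S = \Spec(k)$ with $k$ algebraically closed. Let $E$ be an extension of $\Div$ by $G$ whose pullback $P$ to $U$ has ramification bounded by $Y$. Let $F$ be a field containing $k$, with algebraic closure $\Omega$, and let $f$ be a rational function on $X_F$ such that $f-1$ vanishes to order at least $m_y$ at each $y \in Y$. Then $\dv(f)$ has a lift in $E(\Omega)$ which is fixed by $\Gamma = \Aut(\Omega/F)$.
\end{prop}

If $G$ is a product, then $E$ is the fiber product over $\Div$ of its pushouts to the factors, and these satisfy the same hypothesis. We may therefore assume that $G$ is cyclic. Let $U'$ be a connected component of $P$, and let $\sigma$ be a generator of its stabilizer $C \subset G$. Then $U' \rightarrow U$ is a Galois cover with group $C$. Let $X'$ be the smooth projective curve containing $U'$, and set $Y' = X' \setminus U'$.

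Let $K$ and $K'$ be the function fields of $X_\Omega$ and $X'_\Omega$. We choose uniformizers $\pi_y$ and $\varpi_{y'}$, defined over $k$, at the points of $Y$ and $Y'$, and we form the products of completions
$$
A = \prod_{y \in Y} \Omega((\pi_y)), \qquad A' = K' \otimes_K A = \prod_{y' \in Y'} \Omega((\varpi_{y'})).
$$
The group $C$ acts on $K'$ and $A'$, with invariants $K$ and $A$. The group $\Gamma$ acts through $\Omega$, and the two actions commute. For $b \in A'^{\times}$ we write $N b = \prod_{\tau \in C} \tau b$ and $\partial b = \sigma b/b$. We say that $b$ has \emph{order zero} if all its components have valuation zero. We shall use three classical facts.
\begin{itemize}
\item[$\triangleright$] \textbf{Tsen's theorem:} the field $K$ is $C_1$, so that $N : K'^{\times} \rightarrow K^{\times}$ is surjective (\cite{Se68}, X.7).
\item[$\triangleright$] \textbf{Hilbert's Theorem 90:} an element of norm $1$ in $K'^{\times}$ (resp.\ $A'^{\times}$) lies in $\partial K'^{\times}$ (resp.\ $\partial A'^{\times}$). For $A'$, Shapiro's lemma reduces this to the case of fields (\cite{Se68}, X.1).
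\item[$\triangleright$] \textbf{Approximation:} any element of $A^{\times}$ (resp.\ $A'^{\times}$) can be given order zero by multiplying it by an element of $K^{\times}$ (resp.\ $K'^{\times}$).
\end{itemize}

The morphism $U' \subset P \rightarrow E$ extends by linearity to a $\Gamma$-equivariant homomorphism
$$
\nu : \Z[U'(\Omega)] \rightarrow E(\Omega),
$$
which lifts the direct image of divisors and satisfies $\nu(\sigma D) = \nu(D) + \deg(D)\,\sigma$. If $c \in K'^{\times}$ has order zero, then $\dv(c)$ is supported in $U'_\Omega$ and has degree $0$. Consequently
\begin{equation}\label{degree}
\nu(\dv(\partial c)) = \nu(\sigma \dv(c)) - \nu(\dv(c)) = 0.
\end{equation}

\emph{Local norms.} Choose a point $y'$ above each $y \in Y$. The upper numbering passes to quotients, so by hypothesis the extension $k((\varpi_{y'}))/k((\pi_y))$ has trivial ramification group of upper index $m_y$. By \ref{upper} and Proposition \ref{norm}, the image of $f$ in $F((\pi_y))$ is the norm of a unit of $F((\varpi_{y'}))$. Taking these units as components at the chosen points, and $1$ at the other points of $Y'$, we obtain an element $u \in A'^{\times}$ of order zero, fixed by $\Gamma$, such that $Nu = f$.

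\emph{Construction of the lift.} By Tsen's theorem, $f = Ng$ for some $g \in K'^{\times}$. Since $g/u$ has norm $1$, we can write
$$
g = u \, \partial b, \qquad b \in A'^{\times}.
$$
Replacing $(g,b)$ by $(g\,\partial b_0, b\,b_0)$ for a suitable $b_0 \in K'^{\times}$, we may assume that $b$ has order zero. Then $g$ has order zero, and $e = \nu(\dv(g))$ is a lift of $\dv(Ng) = \dv(f)$.

\emph{Invariance of the lift.} Let $\gamma \in \Gamma$. Since $\gamma$ fixes $f$, the function $\gamma g/g$ has norm $1$, so it equals $\partial c$ for some $c \in K'^{\times}$. Since $\gamma$ fixes $u$, it also equals $\partial(\gamma b/b)$. Hence
$$
c = a \cdot \gamma b/b, \qquad a \in A^{\times}.
$$
Multiplying $c$ by an element of $K^{\times}$ does not change $\partial c$, and allows us to assume that $a$ has order zero. Then $c$ has order zero, and \eqref{degree} gives
$$
\gamma e - e = \nu(\dv(\gamma g/g)) = \nu(\dv(\partial c)) = 0.
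$$
This proves Proposition \ref{reciprocity}. \qed

\subsection{\label{end}} We return to an arbitrary base $S$ and complete the proof of Theorem \ref{GCFT}. The homomorphism $\Phi^{-1}$ is the composition
$$
\Ext^1(J,G) \rightarrow \Ext^1(\Div,G) \rightarrow H^1(U,G).
$$
The first arrow is injective by Proposition \ref{criterion}, and the second is bijective by Proposition \ref{trace}. Let $P$ be a $G$-torsor over $U$ with ramification bounded by $Y$, and let $E$ be the corresponding extension of $\Div$. By Proposition \ref{criterion}, it suffices to show that $Q = h_r^{-1}E$ is trivial for every geometric point $\Spec(k) \rightarrow S$ and every $r \in R(k)$.

Write $r = \dv(s_1) - \dv(s_0)$ as in \ref{homotopy}. Over the generic point $\Spec(F)$ of $\A^1_k$, where $F = k(t)$, the divisor $h_r$ is that of the function
$$
f = 1 + t\,\frac{s_1-s_0}{s_0},
$$
which is congruent to $1$ modulo $Y$. By Proposition \ref{reciprocity}, applied to $X_k$, the generic fiber of $Q$ has an $\Omega$-point fixed by $\Aut(\Omega/F)$. This point is separable over $F$ because $Q$ is \'etale, so it is $F$-rational. As $Q$ is finite over the normal scheme $\A^1_k$, the point extends to a section, and $Q$ is trivial. \qed

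\end{document}
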